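\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Existence of polarizations on closed symplectic manifolds}
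\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every closed symplectic manifold has a complex polarization,
provided the rank of its real part is allowed to vary.

As a consequence, every deformation quantization of a closed symplectic
manifold is a polarized one, and a single polarization serves for all of them.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a real symplectic manifold of dimension $2n$, and let
$T_\C M$ be its complexified tangent bundle. Following Donin \cite{Do}, we call
a smooth subbundle $\PP\subset T_\C M$ a {\em polarization} if near each point
there are smooth complex valued functions $x_1,\dots,x_n,y_1,\dots,y_n$ with
\begin{equation}\label{pol}
\omega=\sum_i dy_i\wedge dx_i,\qquad \PP=(dx_1,\dots,dx_n)^\perp .
\end{equation}
Such a $\PP$ is Lagrangian and involutive, and it has a full set of local first
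integrals. We write $\OO_\PP$ for the sheaf of these first integrals. K\"ahler
structures and real Lagrangian foliations are the two classical examples.

Deformation quantization exists on every symplectic manifold \cite{Fe}.
Geometric quantization begins by choosing a polarization, and so does the theory
of polarized deformation quantizations of \cite{BD}, \cite{Do}. A polarized
quantization contains a commutative subalgebra that deforms $\OO_\PP$. Donin
classified these objects for a given $\PP$ and computed their Fedosov classes.
The scope of his theory depends on two questions that the classification leaves
open. Which symplectic manifolds have a polarization? Which deformation
quantizations can be polarized?

One expects the answers to be restrictive. Many closed symplectic manifolds are
not K\"ahler \cite{Th}. Gotay \cite{Go} constructed closed symplectic
four-manifolds that have no polarization with $\PP\cap\overline\PP$ of constant
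rank. Definition (\ref{pol}) does not require constant rank. We show that this
removes all the obstructions.

\medskip
\noindent{\bf Theorem.} {\em Every closed symplectic manifold $(M,\omega)$ has a
polarization $\PP$. It can be chosen so that every deformation quantization of
$(M,\omega)$ is equivalent to a star-product satisfying $f*g=fg$ for all
$f\in\OO_\PP[[t]]$ and all $g$.}
\medskip

The form $\omega$ is not perturbed, and it need not be integral. In general the
polarization is neither real nor positive, and we make no claim about Hilbert
spaces of global polarized sections.

Here is an outline of the proof.

1) We construct a holomorphic symplectic manifold $(W,\Omega)$ that has a
holomorphic Lagrangian foliation, contains $M$, and agrees with $(M,\omega)$ on
the level of bundles and cohomology. This is a lifting problem for a Haefliger
classifying space. Its obstruction is a stable Euler class, which we kill by
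comparing flat bundles with logarithmic foliations.

2) A map $f:M\to W$ with $f^*\Omega=\omega$ would pull the foliation back to a
polarization. Gromov's method gives such a map near the $(2n-1)$-skeleton of $M$.

3) The main difficulty lies in the cells of top dimension. A volume constraint
can prevent their filling inside $W$ (Remark \ref{volume}). We fill each of them
in $\C^{2n}$, going far outside the chart of $W$ that contains the image of its
boundary. To do so we cut a collar of the boundary into thin cells whose
boundaries have polynomially convex images. Each thin cell is then filled by
means of an entire symplectic automorphism of $\C^{2n}$.

Several earlier works are close to ours.

Quantizations adapted to a given polarization were constructed by Karabegov
\cite{Ka} for K\"ahler manifolds, and by Reshetikhin and Yakimov \cite{RY} for
Lagrangian fibrations.

Proposition \ref{conn} is a version with line bundles of the connectivity
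theorem of Landweber \cite{La} and Adachi \cite{Ad}. The foliations used in
Proposition \ref{log} are of the type studied by Meersseman \cite{Me}. Milnor
\cite{Mi} used the transfer together with flat bundles for the normalizer of a
maximal torus.

Step 2 rests on the $h$-principle of Gromov \cite{Gr}, in the form given by
Eliashberg and Mishachev \cite{EM}. Step 3 rests on the approximation theory of
Anders\'en and Lempert \cite{AL} and of Forstneri\v c and Rosay \cite{FR},
\cite{Fo2}. The idea of solving an extension problem by entire automorphisms
appears in Forstneri\v c's work on holomorphic submersions \cite{Fo3}.

The sections are arranged in the following way.

Section 2 solves the lifting problem, and Section 3 constructs $W$.

Section 4 treats maps with $f^*\Omega=\omega$ near polyhedra of positive
codimension.

Section 5 proves the filling theorem for balls.

Section 6 contains the main theorem and its consequences for quantization.

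A symplectic surface is K\"ahler, so we assume $n\ge2$ until Section 6.

\section{Transversely holomorphic structures}

\subsection{The classifying space}

Fix $r\ge0$. Let $\GG$ be the \'etale groupoid over $\C^n$ whose arrows are the
germs $(\gamma,g_1,\dots,g_r)$, where $\gamma$ is a local biholomorphism and the
$g_l$ are holomorphic functions without zeros. By a {\em structure} on a space
$X$ we mean a Haefliger $\GG$-structure \cite{Ha}. It consists of local
continuous maps to $\C^n$ related by a cocycle with values in $\GG$.

The derivatives of the germs $\gamma$ define the normal bundle $\nu$, and the
$g_l$ define line bundles $\Lambda_l$. This gives a map
$$
p:B\GG\to BG,\qquad G=U(n)\times U(1)^r,
$$
which we turn into a fibration. A structure with prescribed bundles on a finite
complex $X$ exists if and only if their classifying map $X\to BG$ lifts through
$p$.

A structure on a manifold is induced by a map to a manifold $\XX$ with a
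transversely holomorphic foliation of complex codimension $n$. The bundles
$\Lambda_l$ are defined on $\XX$, and their transition functions are holomorphic
functions of the transverse coordinates. This is Haefliger's graph construction.

\begin{lemma}\label{thick}
Let $\XX$ carry a transversely holomorphic foliation of complex codimension $q$,
with normal bundle $\nu$. Let $V$ be a real $q$-manifold, $f:V\to\XX$ a map, and
$F:T_\C V\to f^*\nu$ an isomorphism. Then $(f,F)$ is homotopic to a pair in
which $F$ is induced by $df$.

For such a pair, $f$ extends to a map $V'\to\XX$ transverse to the foliation,
where $V'$ is a neighborhood of $V$ in $TV$. Hence $V'$ is a complex manifold in
which $V$ is totally real.
\end{lemma}

\begin{proof}
The condition on $df$ is that a complex determinant be nonzero. Fix all the
partial derivatives but one. As a function of the remaining one, the determinant
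either vanishes identically or vanishes on a subspace of real codimension two.
So the relation is open and ample, and convex integration applies \cite{Gr},
\cite{EM}.

For the second assertion, identify $\nu$ with a complement to the leaves and put
$(x,v)\mapsto\exp_{f(x)}(iF(v))$.
\end{proof}

\begin{propn}\label{conn}
The fiber of $p$ is $n$-connected.
\end{propn}

\begin{proof}
The fiber is connected, since $B\GG$ is connected and $BG$ is simply connected.
Let $1\le k\le n$. Take a structure on $S^k$ together with trivializations of
$\nu$ and of the $\Lambda_l$. We have to extend these data to the ball.

Put $V=S^k\times\R^{n-k}$. The bundle $T_\C V$ is stably trivial of rank $n$ over
a complex of dimension at most $n$, so it is trivial. Fix a trivialization and
apply Lemma \ref{thick} twice. First, after a homotopy, the structure comes from
a complex manifold $V'\supset V$ with holomorphic line bundles $\Lambda_l$.
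Second, there is a totally real immersion $j:V\to\C^n$ whose complexified
differential is homotopic to the given trivialization of $\nu=T_\C V$.

Approximate the inclusion $V\subset V'$, the map $j$ and the trivializations of
the $\Lambda_l$ by real analytic ones. Near $S^k$ the map $j$ then extends to a
local biholomorphism, and the trivializations extend holomorphically. So the
structure, with its trivializations, is homotopic to the one defined by the single
map $j:S^k\to\C^n$. This map extends to the ball.
\end{proof}

\subsection{Logarithmic structures}

Let $T\subset G$ be the diagonal torus and $N$ its normalizer. A superscript
$\delta$ denotes a group with the discrete topology. The linear action gives a
homomorphism $N^\delta\to\GG$. Hence a flat $N$-bundle has a canonical structure,
which we call {\em flat}. A line bundle on $X$ with a flat connection over
$A\subset X$ has a relative Chern class in $H^2(X,A;\C)$.

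\begin{propn}\label{log}
Let $(X,A)$ be a finite simplicial pair with $\dim(X\setminus A)\le2n$. Let
$L_1,\dots,L_n,\Lambda_1,\dots,\Lambda_r$ be line bundles on $X$ with flat unitary
connections over $A$. Suppose there are line bundles $H_k$, trivialized over $A$,
such that

a) the relative Chern classes of the $L_j$ and $\Lambda_l$ lie in the complex span
of those of the $H_k$;

b) $\sum_k([H_k]-1)=0$ in $K(X,A)$.

\noindent Then the flat lift over $A$ of the map $X\to BG$ defined by
$(\bigoplus L_j,\Lambda_1,\dots,\Lambda_r)$ extends to $X$.
\end{propn}

\begin{proof}
Repeat each $H_k$ exactly $n+1$ times, and call the new list $H_1,\dots,H_s$.
Conditions a) and b) persist. Choose vectors $b_k=(b_{kj})\in\C^n$ and numbers
$\beta_{kl}$ such that, in $H^2(X,A;\C)$,
\begin{equation}\label{rel}
c_1(L_j)=-\sum_k b_{kj}c_1(H_k),\qquad c_1(\Lambda_l)=\sum_k\beta_{kl}c_1(H_k).
\end{equation}
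We may vary the $b_k$ freely as long as their sum over each group of $n+1$ copies
is fixed. So any $n$ of them can be varied independently. We may therefore assume
that any $n$ of the vectors $e_1,\dots,e_n,b_1,\dots,b_s$ are linearly
independent, where $(e_j)$ is the standard basis.

Let $Z\subset\C^n\times\C^s$ be the set of points $(u,v)$ with at most $n$ zero
coordinates. It is $2n$-connected. Let $\tau\in\C^s$ act on $Z$ by
$$
u_j\mapsto u_j\exp\Bigl(-\sum_kb_{kj}\tau_k\Bigr),\qquad v_k\mapsto v_ke^{\tau_k}.
$$
A nonzero element of an infinitesimal stabilizer would give a linear relation
among at most $n$ of our vectors. So the action is locally free, and its orbits
form a holomorphic foliation of codimension $n$. The characters
$\exp(\sum_k\beta_{kl}\tau_k)$ define $r$ equivariant line bundles on $Z$. Their
local invariant frames have transition functions constant along the orbits. Thus
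$Z$ has a structure, and the diagonal torus $(\C^*)^{n+s}$ preserves it.

Replace $X$ and $A$ by regular neighborhoods in a Euclidean space. Extend the
given connections from $A$ to complex connections whose curvature forms satisfy
(\ref{rel}). Choose local frames in which the connection forms satisfy the same
linear relations. Over $A$, use flat frames and the given trivializations. If
$e^{\tau_k}$ are the transition functions of the $H_k$, then those of $L_j$ and
$\Lambda_l$ are
$$
\mathrm{const}\cdot\exp\Bigl(-\sum_kb_{kj}\tau_k\Bigr),\qquad
\mathrm{const}\cdot\exp\Bigl(\sum_k\beta_{kl}\tau_k\Bigr).
$$
Consider the subbundle of $\bigoplus L_j\oplus\bigoplus H_k$ with fiber $Z$. Its
transition maps are constant symmetries followed by motions along the orbits.
Hence its total space inherits a structure.

Over $A$, the section $u=0$, $v=(1,\dots,1)$ induces the flat structure. This
section extends to $X$, because $Z$ is $2n$-connected. The induced structure on
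$X$ has line bundles $\Lambda_l$, and its normal bundle fits into an exact sequence
$$
0\to\C^s\to\bigoplus L_j\oplus\bigoplus H_k\to\nu\to0 .
$$
Over $A$ the first arrow is the given trivialization of $\bigoplus H_k$. By b),
the bundles $\nu$ and $\bigoplus L_j$ are stably isomorphic relative to $A$. Since
$BU(n)\to BU$ is $(2n+1)$-connected, they are isomorphic relative to $A$.
\end{proof}

\subsection{The Euler class}

We use spectra parametrized by a base space; see \cite{CJ}, \cite{KW}. Let $\bS$
be the fiberwise sphere spectrum. Over $BG$, form the cofiber of
$\Sigma^\infty_+B\GG\to\bS$, and kill its fiberwise homotopy groups in degrees
above $2n$. Call the result $\EE$.

For a pair $(X,A)$ of complexes over $BG$, let $h^*(X,A)$ be the cohomology with
coefficients in $\EE$, and put $h=h^0$. The skeletal filtration of $h(X,A)$ has at
most $2n+1$ steps. Restriction to the union of $A$ with the $2n$-skeleton is
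injective.

The map $\bS\to\EE$ defines the {\em Euler class} $e(X)\in h(X)$. A lift over $A$
refines it to a natural class $e(X,A)\in h(X,A)$, which vanishes if the lift
extends to $X$.

\begin{lemma}\label{euler}
If $\dim X\le2n$ and $e(X)=0$, then $X\to BG$ lifts through $p$.
\end{lemma}

\begin{proof}
Let $F$ be the fiber of $p$ and $SF$ its unreduced suspension. The truncation has
no effect on $h(X)$ in these dimensions. So a null-homotopy of the Euler class
gives a section of the fibration whose fiber is the space of paths between the two
poles in $\Omega^\infty\Sigma^\infty SF$. By Proposition \ref{conn} and the
Blakers--Massey and Freudenthal theorems, the natural map from $F$ to this path
space is $(2n+1)$-connected. Hence the section comes from a lift.
\end{proof}

We also use the Becker--Gottlieb transfer \cite{BG}. Let $\pi:\widehat X\to X$ be
a bundle whose fiber is a closed manifold of Euler characteristic $\chi$. The
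transfer is a fiberwise stable map over $X$, so it acts on $h^*$ and commutes with
coboundary maps. Its composite with $\pi^*$ is multiplication by a stable
cohomotopy class $\chi+\zeta$, where $\zeta$ vanishes on the $0$-skeleton.
Multiplication by $\zeta$ raises the skeletal filtration. So an element of
$h(X,A)$ killed by this composite is killed by $\chi^{2n+1}$.

\begin{lemma}\label{torsion}
Put $d=(n!)^{4n+2}$. Let $(X,A)$ be a finite pair with an $N$-bundle that is flat
over $A$, and give $A$ the flat lift. Then $d\cdot e(X,A)=0$.
\end{lemma}

\begin{proof}
On a covering of degree $n!$ the structure group reduces to $T$. By the transfer,
it is enough to show that $(n!)^{2n+1}e(X,A)=0$ for a $T$-bundle. We may assume
that $\dim(X\setminus A)\le2n$.

Choose line bundles $H_k$, trivialized over $A$, whose Chern classes span
$H^2(X,A;\C)$. Choose a bundle $E'$ of rank $n$, trivialized over $A$, with
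$$
[E']-n=-\sum_k([H_k]-1)\quad\text{in }K(X,A).
$$
Let $\widehat X\to X$ be the bundle of complete flags in $E'$. Its fiber $Fl$ has
Euler characteristic $n!$. Embed $A$ into $A\times Fl\subset\widehat X$ by the
standard flag. The $H_k$, together with the $n$ tautological line bundles, satisfy
a) and b) of Proposition \ref{log} on $(\widehat X,A)$. Applying that proposition
to the relative $2n$-skeleton gives $e(\widehat X,A)=0$.

It follows that the pullback of $e(X,A)$ to $h(\widehat X,A\times Fl)$ is the
coboundary of a class $y\in h^{-1}(A\times Fl)$ with $y|_A=0$. The transfer of
$A\times Fl\to A$ is induced by a stable map $S^0\to\Sigma^\infty_+Fl$. As $Fl$ is
connected, this map is $n!$ times the inclusion of a point. So the transfer kills
$y$, and therefore it kills the pullback of $e(X,A)$.
\end{proof}

The integer $d$ does not depend on $A$. This is essential in the next proof.

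\subsection{Existence of structures}

\begin{propn}\label{lift}
Let $X$ be a finite complex of dimension at most $2n$. Then every map $X\to BG$
lifts through $p$.
\end{propn}

\begin{proof}
Let $Y\to X$ be the associated bundle with fiber $G/N$. Since $\chi(G/N)=1$, the
map $h(X)\to h(Y)$ is injective. By Lemma \ref{euler} it suffices to prove that
$e(Y)=0$.

The finite complex $Y$ carries an $N$-bundle. Let $Y^\delta\to Y$ be the pullback
of the fibration $BN^\delta\to BN$. Its fiber is $K(\mathfrak t^\delta,1)$, where
$\mathfrak t$ is the Lie algebra of $T$. The reduced integral homology groups of
this fiber are rational vector spaces. So the cofiber $\CC$ of
$\Sigma^\infty_+Y^\delta\to\bS$ over $Y$ is fiberwise rational. In particular, the
canonical section $c:\bS\to\CC$ is divisible by $d$.

Write $Y^\delta$ as a filtered homotopy colimit of finite complexes $A$, and let
$\CC_A$ be the cofiber of $\Sigma^\infty_+A\to\bS$ over $Y$. Then $\CC$ is the
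colimit of the $\CC_A$. Sections over a finite complex commute with such colimits.
Hence, for some $A$, the canonical section of $\CC_A$ satisfies $c_A=d\cdot c'$.

Using a mapping cylinder, regard $A$ as a subcomplex of $Y$. The $N$-bundle is
flat over $A$, and $e(Y,A)$ is a map $\CC_A\to\EE$. By Lemma \ref{torsion},
$$
e(Y)=e(Y,A)\circ c_A=(d\cdot e(Y,A))\circ c'=0. \qedhere
$$
\end{proof}

\section{A polarized complex thickening}

\begin{propn}\label{W}
Let $(M,\omega)$ be a closed symplectic $2n$-manifold. Let
$\Lambda_1,\dots,\Lambda_r$ be line bundles whose Chern classes generate
$H^2(M,\Z)$. Then there are a holomorphic symplectic manifold $(W,\Omega)$ of
complex dimension $2n$ and a map $\iota:M\to W$ with the following properties.

a) $W$ is covered by holomorphic charts $(x,y)$ with $\Omega=\sum dy_i\wedge dx_i$.
On overlaps, the $x$-coordinates of one chart are locally functions of the
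$x$-coordinates of the other.

b) The $\Lambda_l$ are pulled back from line bundles on $W$ that are trivial on
these charts and whose transition functions are locally holomorphic functions of
$x$.

c) $[\iota^*\Omega]=[\omega]$, and there is an isomorphism of complex symplectic
bundles $F:(T_\C M,\omega)\to\iota^*(TW,\Omega)$.
\end{propn}

\begin{proof}
Choose a compatible almost complex structure, and put $E=T^{1,0}M$. Then
$T_\C M=E\oplus E^*$ as a symplectic bundle. By Proposition \ref{lift}, $M$ has a
structure with bundles $E,\Lambda_1,\dots,\Lambda_r$. It is induced by a map to a
foliated manifold $\XX$. Let $x_\alpha:U_\alpha\to\C^n$ be the transverse
coordinates on $\XX$, and let $g^l_{\alpha\beta}$ be the transition functions of
the line bundles.

Given complex numbers $a_l$, glue the spaces $U_\alpha\times\C^n$ by the rule
$$
y_\alpha\,dx_\alpha-y_\beta\,dx_\beta
=\frac1{2\pi i}\sum_l a_l\,d\log g^l_{\alpha\beta}.
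$$
The result is an affine bundle $\WW\to\XX$. The maps $(x_\alpha,y_\alpha)$ define
on it a transversely holomorphic foliation of codimension $2n$. The forms
$dy_\alpha\wedge dx_\alpha$ agree on overlaps and give a transverse symplectic form
$\Omega$. Up to a sign convention, its class is $\sum a_lc_1(\Lambda_l)$.

Lift $M\to\XX$ to $\WW$, and choose the $a_l$ so that $[\Omega]$ pulls back to
$[\omega]$. Along $M$, the normal bundle of the foliation has the Lagrangian
subbundle $E^*$. It is therefore symplectically isomorphic to $E\oplus E^*$. Apply
Lemma \ref{thick} with $q=2n$ and $V=M$, and take $W=V'$.
\end{proof}

\section{Isosymplectic maps to complex manifolds}

Let $(V,\omega)$ be a real symplectic $2n$-manifold, and let $(W,\Omega)$ be a
holomorphic symplectic manifold of complex dimension $2n$. A smooth map
$f:V\to W$ is {\em isosymplectic} if $f^*\Omega=\omega$. In that case
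$df:T_\C V\to f^*TW$ is an isomorphism, so $f$ is a totally real immersion.

We need to keep track of primitives. Fix an open set $U\subset V\times W$ and a
complex $1$-form $\theta$ on $U$ with $d\theta=\Omega-\omega$.

\begin{definition}
Let $\Psi=(f,S)$ consist of a map $f$ with graph in $U$ and a complex function
$S$. Its {\em defect} is the $1$-form $\beta=(\id,f)^*\theta-dS$. We call $\Psi$ a
{\em solution} if $\beta=0$.
\end{definition}

If $(f,S)$ is a solution, then $f$ is isosymplectic. By the {\em flat case} we mean
$V\subset\R^{2n}$, $W=\C^{2n}$, $U=V\times W$ and $\theta=\lambda-\lambda_0$, where
$\lambda$ and $\lambda_0$ are the standard Liouville forms.

\subsection{Correction of approximate solutions}

\begin{lemma}\label{corr}
Let $\Psi$ be sufficiently $C^\infty$-close to a solution near a compact set. Then
one can assign to $\Psi$ a solution $\KK\Psi$ near that set, with the following
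properties.

a) $\KK\Psi=\Psi$ outside $\supp\beta$.

b) $\KK\Psi$ depends continuously on $\Psi$, and smoothly on parameters. For $\Psi$
in a bounded subset of $C^\infty$, each $C^k$-norm of $\KK\Psi-\Psi$ is bounded by a
constant times some $C^{k'}$-norm of $\beta$.

c) The value of $\KK\Psi$ at a point depends only on $\Psi$ in a ball about that
point. The radius of the ball tends to zero with $\beta$.

d) In the flat case, $\KK$ takes real analytic families to real analytic families.
\end{lemma}

\begin{proof}
We apply Moser's method twice, with real flows both times.

Fix a metric on $W$, the Euclidean one in the flat case. On a neighborhood of the
zero section of $\pi:TV\to V$ put
$$
e(x,v)=\bigl(x,\exp_{f(x)}(i\,df(v))\bigr),\qquad
\mu_\tau=e^*\im\theta-\tau\,\pi^*\im\beta .
$$
Since $f$ is totally real, the second component of $e$ is a local diffeomorphism.
The form $d\mu_0$ is the pullback of $\im\Omega$ under it. So $d\mu_\tau$ is
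symplectic for $0\le\tau\le1$ when $\beta$ is small. Moser's flow gives a map
$\phi$ close to the identity such that $\phi^*\mu_0-\mu_1$ is exact. On the zero
section, $\mu_1=d\im S$.

The image of the zero section under $e\circ\phi$ is the graph of a map $f'$, and
$\im\theta$ is exact on this graph. Change $\im S$ by the primitive supplied by the
flow. We obtain a pair $(f',S')$ whose defect $\beta'$ is small, real, and
supported in $\supp\beta$.

Now $f'^*\Omega=\omega+d\beta'$. Let $a_\tau$ be the flow of the field $\xi_\tau$
defined by $i_{\xi_\tau}(\omega+\tau d\beta')=-\beta'$. Then
$a_\tau^*(\omega+\tau d\beta')=\omega$, and Cartan's formula gives
$$
\frac{d}{d\tau}(a_\tau^{-1},f')^*\theta=-\beta'+dq_\tau ,
$$
where $q_\tau$ is the value of $\theta$ on the velocity. Hence
$$
\KK\Psi=\Bigl(f',\ S'+\int_0^1q_\tau\,d\tau\Bigr)\circ a_1
$$
is a solution.

Both vector fields are local expressions in the data, and they vanish where the
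defect vanishes. Properties a)--d) follow from the standard theorems on ordinary
differential equations.
\end{proof}

In particular, two solutions that are close enough on an overlap can be glued: one
interpolates between them with a cutoff function and applies $\KK$.

\subsection{Solutions near a polyhedron}

Assume that $U\to V$ is a fibration. Solutions are the sections of
$U\times\C\to V$ that satisfy the first order relation $\beta=0$,
$f^*\Omega=\omega$. A {\em formal solution} is a pair $(f,S)$ together with an
isomorphism of complex symplectic bundles $T_\C V\to f^*TW$.

\begin{propn}\label{hp}
Let $A\subset V$ be a compact polyhedron of positive codimension.

a) Given a formal solution near $A$, there are an arbitrarily $C^0$-small
diffeomorphism $h$ of $V$ and a solution near $h(A)$ whose $1$-jet is arbitrarily
close to the formal solution.

b) In the flat case with $V=\R^{2n}$, two solutions near $A$ that are homotopic as
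formal solutions are homotopic through solutions near $A$.
\end{propn}

\begin{proof}
Assertion a) holds for every locally integrable, microflexible relation; see
\cite[Theorem 13.4.1]{EM}. Assertion b) holds for every such relation that is
invariant under an action of the compactly supported Hamiltonian diffeomorphisms;
see \cite[2.2.3 and 3.4.2]{Gr} and \cite[Theorem 15.2.1]{EM}. We check the three
hypotheses.

Local integrability means that a family of formal solutions at points,
parametrized by a cube, extends to a family of germs of solutions, with given germs
near the boundary of the cube. Choose families of Darboux charts in $V$ and $W$ in
which the formal solutions become the standard inclusion $\R^{2n}\subset\C^{2n}$.
This inclusion is isosymplectic. The dilations $f(\varepsilon x)/\varepsilon$ join
it to the given germs. The function $S$ is recovered by integration.

Microflexibility means that a deformation of a solution near a smaller compact set
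extends, for a short time, near a larger one. This must hold with parameters, and
constant deformations must extend by constant ones. To obtain the extension, cut
off the deformation and apply Lemma \ref{corr}.

Finally, let $h$ be a compactly supported Hamiltonian diffeomorphism of $\R^{2n}$.
Then $h^*\lambda_0-\lambda_0=dG_h$ for a unique compactly supported function $G_h$.
The action $(x,w,S)\mapsto(h(x),w,S-G_h(x))$ preserves $\theta-dS$, and hence it
preserves the relation.
\end{proof}

\section{Filling a ball}

Throughout this section we are in the flat case.

\subsection{Polynomially convex boundaries}

The first lemma is well known; compare \cite{Fo1}.

\begin{lemma}\label{pc}
Let $G$ be a totally real immersion of a manifold into $\C^{2n}$. Suppose that $G$
is injective on a compact set $K$ and that $G(K)$ is polynomially convex. Then $K$
has a compact neighborhood $K'$ with the following property. Every map $G'$ that is
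sufficiently $C^\infty$-close to $G$ embeds $K'$, and takes each compact subset of
$K'$ to a polynomially convex set.
\end{lemma}

\begin{proof}
Shrink the manifold so that $G$ and all nearby maps $G'$ are embeddings. The squared
distance to the image of $G'$ is plurisubharmonic on a neighborhood of $G(K)$ that
does not depend on $G'$. Inside it, choose a polynomially convex compact
neighborhood $P$ of $G(K)$.

The zero set of the squared distance in $P$ is polynomially convex. It contains
$G'(K')$ if $K'$ is small. Continuous functions on this totally real set are uniform
limits of polynomials, by \cite{HW} and the Oka--Weil theorem. So all its compact
subsets are polynomially convex.
\end{proof}

We use the symplectic Anders\'en--Lempert theorem in the following form; see
\cite{Fo2} and \cite[Section 2]{FR}.

\begin{thm}\label{AL}
Let $K\subset\C^{2n}$ be a compact set with a basis of simply connected
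neighborhoods. Let $\Phi_s$, $0\le s\le1$, be a smooth family of injective
holomorphic symplectic maps from a neighborhood of $K$ to $\C^{2n}$, with
$\Phi_0=\id$. Suppose that each $\Phi_s(K)$ is polynomially convex. Then, on a
neighborhood of $K$, the map $\Phi_1$ is a uniform limit of holomorphic symplectic
automorphisms of $\C^{2n}$.
\end{thm}

\begin{lemma}\label{cell}
Let $Q\subset\R^{2n}$ be a closed $2n$-cell with piecewise smooth boundary. Let
$\Psi_s=(f_s,S_s)$, $0\le s\le1$, be a smooth family of solutions near $\partial Q$.
Suppose that each $f_s$ is injective on $\partial Q$ and that each $f_s(\partial Q)$
is polynomially convex. If the germ of $\Psi_0$ along $\partial Q$ extends to a
solution on $Q$, then so does the germ of $\Psi_1$.
\end{lemma}

\begin{proof}
By compactness, the conclusion of Lemma \ref{pc} holds for all $f_s$ with a single
neighborhood $K'$ of $\partial Q$. We take $K'$ to be a spherical shell. It is simply
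connected, since $n\ge2$.

Approximate $\Psi_0$ near all of $Q$ by a polynomial map $P$. Approximate
$(\Psi_s-\Psi_0)/s$ near $K'$ by a map $R_s$ that is polynomial in the point and in
$s$. By Lemma \ref{corr}, the pairs
$$
(\tilde f_s,\tilde S_s)=\KK(P+sR_s)
$$
are real analytic solutions near $K'$, as close to $\Psi_s$ as we wish. For $s=0$ the
solution is defined near all of $Q$.

The maps $\tilde f_s$ extend to injective holomorphic symplectic maps of a complex
neighborhood of $K'$. Apply Theorem \ref{AL} to $\tilde f_s\circ\tilde f_0^{-1}$ and
the set $\tilde f_0(K')$. We get a symplectic automorphism $\Theta$ such that
$\Theta\circ\tilde f_0$ is arbitrarily $C^\infty$-close to $f_1$ on $K'$.

The map $\Theta\circ\tilde f_0$ is isosymplectic on all of $Q$. Since $Q$ is
contractible, it is part of a solution. Since $K'$ is connected, the additive
constant can be chosen so that this solution is close to $\Psi_1$ on $K'$. Glue the
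two solutions in the interior of $K'\cap Q$ by Lemma \ref{corr}.
\end{proof}

\subsection{Interpolation across a collar}

The next proposition is the central step. It says that a path of solutions, however
long, can be traversed inside a collar, however thin.

\begin{propn}\label{collar}
Let $\Sigma\times[-1,2]\subset\R^{2n}$ be a collar of a closed hypersurface, with
collar coordinate $\rho$. Let $\Psi_t=(f_t,S_t)$, $0\le t\le1$, be a smooth family of
solutions on it. Then there is a solution on $\Sigma\times[0,1]$ that equals $\Psi_0$
near $\rho=0$ and equals $\Psi_1$ near $\rho=1$.
\end{propn}

\begin{proof}
{\em Step 1. Decomposition of the velocity.}
For a complex function $H$, let $X_H$ be the complex vector field with
$i_{X_H}\omega=dH$. Put
$$
v_t(H)=\bigl(df_t(X_H),\ H+\lambda(df_t(X_H))\bigr).
$$
Cartan's formula shows that the $v_t(H)$ are exactly the solutions of the equation
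$\beta=0$ linearized at $\Psi_t$. In particular $\dot\Psi_t=v_t(H_t)$, where
$H_t=\dot S_t-\lambda(\dot f_t)$.

Apply Lemma \ref{pc} to single points and use compactness. We can cover $\Sigma$ by
the interiors of closed balls $D_1,\dots,D_m$ so that, for all $t,c\in[0,1]$, the map
$f_t$ embeds $D_j\times\{c\}$ with polynomially convex image. List each ball twice.
Choose a partition of unity $\phi_j$ on $\Sigma$ with
$\supp\phi_j\subset\operatorname{int}D_j$, using the same function for the two copies
of a ball.

Since $1+i$ and $1-i$ form a real basis of $\C$, we can write
\begin{equation}\label{split}
H_t=\sum_{j=1}^mH_{t,j},\qquad \supp H_{t,j}\subset\supp\phi_j\times[-1,2],
\end{equation}
where each $H_{t,j}$ takes its values in one of the two lines $(1\pm i)\R$.

{\em Step 2. Small steps.}
Let $\varepsilon$ be the reciprocal of a large integer, and let $t<1$ be a multiple
of $\varepsilon$. Write
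$$
\Psi_{t+\varepsilon}=\Psi_t+\varepsilon v_t(H_t)+\varepsilon^2R .
$$
The remainder $R$ is bounded in $C^\infty$, uniformly in $t$ and $\varepsilon$. For
$\mathbf s\in[0,1]^m$ put
$$
\Psi^{\mathbf s}=\KK\Bigl(\Psi_t+\sum_js_j\bigl(\varepsilon v_t(H_{t,j})
+\varepsilon^2\phi_jR\bigr)\Bigr).
$$
The argument of $\KK$ has defect $O(\varepsilon^2)$. By Lemma \ref{corr}, the
$\Psi^{\mathbf s}$ are solutions on a fixed neighborhood of $\Sigma\times[0,1]$, and
\begin{equation}\label{first}
\Psi^{\mathbf s}=\Psi_t+\varepsilon\sum_js_jv_t(H_{t,j})+O(\varepsilon^2)
\quad\text{in }C^\infty .
\end{equation}
We have $\Psi^{(0,\dots,0)}=\Psi_t$ and $\Psi^{(1,\dots,1)}=\Psi_{t+\varepsilon}$. For
small $\varepsilon$, Lemma \ref{corr} c) shows that a change of $s_j$ affects
$\Psi^{\mathbf s}$ only over a compact subset of $\operatorname{int}D_j$.

Divide the layer $t\le\rho\le t+\varepsilon$ into $m$ slabs of width
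$w=\varepsilon/m$. Consider the $j$-th slab, $c\le\rho\le c+w$. Write
$\Psi^s=(f^s,S^s)$ for the solution with parameter
$(1,\dots,1,s,0,\dots,0)$, where $s$ is in the $j$-th place. It is enough to find a
solution on this slab that equals $\Psi^0$ near the bottom and $\Psi^1$ near the top.
These solutions will then fit together over all slabs and all layers.

Outside the cell $Q=D_j\times[c,c+w]$ we have $\Psi^0=\Psi^1$, so only $Q$ has to be
filled.

{\em Step 3. Filling a thin cell.}
Define a family of solutions near $\partial Q$ by taking $\Psi^s$ near the top face
and $\Psi^0$ near the remaining faces. The two prescriptions agree near the lateral
face. For $s=0$ this germ extends over $Q$.

On $\partial Q$ the underlying map is the restriction of
$$
G_s=f^0+\frac{\rho-c}{w}\,(f^s-f^0).
$$
This formula makes sense on a neighborhood of $\Sigma\times[0,1]$ that does not
depend on $\varepsilon$. By (\ref{first}), $G_s$ differs there by $O(\varepsilon)$ in
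$C^\infty$ from
$$
\overline G=f_t+ms\,(\rho-c)\,df_t(X_{H_{t,j}}).
$$
Along $\rho=c$ we have $\overline G=f_t$, and the complexified differential is
$$
d\overline G=df_t\circ\bigl(\id+ms\,X_{H_{t,j}}\otimes d\rho\bigr).
$$
The second factor has determinant
$$
1+ms\,d\rho(X_{H_{t,j}})\ \in\ 1+(1\pm i)\R .
$$
This is never zero, whatever the size of $H_{t,j}$. It is for this purpose that
(\ref{split}) was chosen with values in non-real lines.

So $\overline G$ is a totally real immersion near $D_j\times\{c\}$. It embeds this
set with polynomially convex image, and Lemma \ref{pc} applies. The parameters
$(t,c,s,j)$ of $\overline G$ range over a compact set that does not depend on
$\varepsilon$. Hence, for all small $\varepsilon$ and in every slab, $G_s$ is injective
on $\partial Q$ and $G_s(\partial Q)$ is polynomially convex. Lemma \ref{cell} now
provides the required solution on $Q$.
\end{proof}

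\begin{thm}\label{ball}
Let $B\subset\R^{2n}$ be a smoothly embedded closed $2n$-ball, and let $f$ be an
isosymplectic map from a neighborhood of $\partial B$ to $\C^{2n}$. Suppose that
$df:\partial B\to Sp(2n,\C)$ is null-homotopic. Then there is an isosymplectic map
$B\to\C^{2n}$ that equals $f$ near $\partial B$.
\end{thm}

\begin{proof}
Since $\partial B$ is simply connected, $f$ is part of a solution $\Psi_1$ near
$\partial B$. The standard inclusion gives a solution $\Psi_0$ on $\R^{2n}$. By
hypothesis, $\Psi_0$ and $\Psi_1$ are formally homotopic near $\partial B$. By
Proposition \ref{hp} b), they are joined by a path of solutions on a fixed
neighborhood of $\partial B$.

We may assume that the path is piecewise smooth: replace it by a fine polygonal path
and apply $\KK$. Apply Proposition \ref{collar} to its smooth pieces, on consecutive
collars just inside $\partial B$. Use $\Psi_0$ on the remaining inner ball, and
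$\Psi_1$ between the last collar and $\partial B$.
\end{proof}

\section{The main theorem and corollaries}

\begin{thm}\label{main}
Let $(M,\omega)$ be a closed symplectic manifold. Then it has a polarization $\PP$
with the following properties.

a) Every complex line bundle on $M$ can be given by transition functions in
$\OO_\PP$.

b) Every class in $H^2(M,\C)$ is represented by a form that is locally equal to
$d\alpha$ with $\alpha\in\PP^\perp$.
\end{thm}

\begin{proof}
For $n=1$, a compatible complex structure gives a polarization satisfying a). Let
$n\ge2$, and take $(W,\Omega)$, $\iota$ and $F$ from Proposition \ref{W}.

The form $\Omega-\omega$ is exact on the graph of $\iota$. So it has a primitive
$\theta$ on a tubular neighborhood $U\to M$ of this graph. The triple $(\iota,0,F)$ is
then a formal solution on $M$.

Triangulate $M$ so finely that each closed $2n$-simplex $\sigma$ lies in a Darboux
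chart of $M$, and $\iota(\sigma)$ lies in one of the charts $(x,y)$ of $W$. Let $A$ be
the $(2n-1)$-skeleton. Proposition \ref{hp} a) gives a small diffeomorphism $h$ and an
isosymplectic map $f$ from a neighborhood $O$ of $h(A)$ to $W$, with $(f,df)$ close to
$(\iota,F)$.

For each $\sigma$, choose a smooth closed ball
$B_\sigma\subset h(\operatorname{int}\sigma)$ so large that
$h(\sigma)\setminus\operatorname{int}B_\sigma\subset O$. Near $\partial B_\sigma$, the
composite of $f$ with the chosen chart of $W$ is an isosymplectic map to $\C^{2n}$. Its
differential is close to $F$, which is defined on all of $B_\sigma$, and so it is
null-homotopic. By Theorem \ref{ball}, the germ of this composite extends to an
isosymplectic map
$$
(x^\sigma,y^\sigma):B_\sigma\to\C^{2n}.
$$

Put $\PP=(dx^\sigma_1,\dots,dx^\sigma_n)^\perp$ on $B_\sigma$. Near the complement of
the interiors of the balls, put $\PP=(d(x_1\circ f),\dots,d(x_n\circ f))^\perp$ for any
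chart $(x,y)$ of $W$. By Proposition \ref{W} a), these definitions agree on overlaps.
In each case $\omega=\sum dy_i\wedge dx_i$ for the functions in question. Since $\omega$
is nondegenerate, their differentials are linearly independent. Thus $\PP$ is a
polarization.

To prove a), pull back by $f$ the line bundles of Proposition \ref{W} b). Extend them
over each $B_\sigma$ by the trivialization belonging to its chart. The transition
functions then lie in $\OO_\PP$. The resulting bundles are isomorphic to the $\Lambda_l$
outside the balls, and hence on $M$, because $2n\ge4$. Their tensor products and duals
give all line bundles.

To prove b), take a line bundle with transition functions $g_{\alpha\beta}\in\OO_\PP$.
Then $d\log g_{\alpha\beta}\in\PP^\perp$. A partition of unity gives a connection whose
local forms lie in $\PP^\perp$, so its curvature has the required form. The classes of
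these curvatures span $H^2(M,\C)$.
\end{proof}

We recall what is needed from \cite[Sections 9 and 10]{Do}. Let
$\omega_t=\omega+t\omega_1+\cdots$ be a closed formal $2$-form that has local formal
Darboux coordinates as in (\ref{pol}) for the distribution $\PP[[t]]$. Then there is a
star-product on $(M,\omega)$ such that
\begin{equation}\label{psp}
f*g=fg\qquad\text{for } f\in\OO_\PP[[t]],\ g\in C^\infty_M[[t]].
\end{equation}
Its Fedosov class is $[\omega_t]-\pi i\,t\,c_1(\PP)$.

\begin{cor}\label{quant}
Let $(M,\omega)$ be a closed symplectic manifold, and let $\PP$ be as in Theorem
\ref{main}. Then every deformation quantization $\bA_t$ of $(M,\omega)$ is equivalent to
a star-product satisfying (\ref{psp}). In particular, $\bA_t$ underlies a polarized
deformation quantization of $(M,\omega,\PP)$, with commutative subalgebra isomorphic to
$\OO_\PP[[t]]$.
\end{cor}

\begin{proof}
Let $cl_F(\bA_t)\in[\omega]+tH^2(M,\C)[[t]]$ be the Fedosov class. By Theorem
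\ref{main} b), the class $cl_F(\bA_t)+\pi i\,t\,c_1(\PP)$ has a representative
$\omega_t=\omega+\sum_{k\ge1}t^k\omega_k$ such that, locally,
$\omega_k=d(\sum_ia_{ki}\,dx_i)$. Then
$$
\omega_t=\sum_id\Bigl(y_i+\sum_kt^ka_{ki}\Bigr)\wedge dx_i ,
$$
so Donin's construction applies. The resulting star-product has the same Fedosov class
as $\bA_t$. Hence the two are equivalent.
\end{proof}

\begin{cor}
A closed symplectic manifold is covered by finitely many open sets carrying complex
Darboux coordinates $(x^\alpha,y^\alpha)$ such that $\{x^\alpha_i,x^\beta_j\}=0$ on
every overlap, for all $i$ and $j$.
\end{cor}

\begin{proof}
All the functions $x^\alpha_i$ lie in $\OO_\PP$. This sheaf is Poisson commutative,
because $\PP$ is Lagrangian.
\end{proof}

\begin{remark}
On Gotay's manifolds \cite{Go}, the rank of $\PP\cap\overline\PP$ is necessarily
non-constant. So the change of type in Theorem \ref{main} cannot be avoided.
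\end{remark}

\begin{remark}\label{volume}
We explain why the maps $(x^\sigma,y^\sigma)$ are allowed to leave the charts of $W$.
Suppose that $f:M\to W$ is isosymplectic and homotopic to $\iota$. For a holomorphic
function $u$ on $W$ the form $u\,\Omega^n$ is closed. Hence
$$
\Bigl|\int_M\iota^*(u\,\Omega^n)\Bigr|=\Bigl|\int_M(u\circ f)\,\omega^n\Bigr|
\le\sup_W|u|\cdot\int_M\omega^n .
$$
Suppose that $\iota(M)$ is real analytic and totally real, and that $\iota^*\Omega^n$ is
not a nonnegative measure. Its total variation then exceeds $\int_M\omega^n$. So the
inequality fails for some $u$ once $W$ is replaced by a thin enough neighborhood of
$\iota(M)$. Thus Proposition \ref{hp} a) has no analogue in codimension zero.

A polarization requires the coordinates to be compatible only where the pieces overlap.
The automorphisms of Theorem \ref{AL} use the freedom that remains in the interiors of
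the balls.
\end{remark}

\begin{thebibliography}{Fo3}

\bibitem[Ad]{Ad} M. Adachi, Construction of complex structures on open manifolds,
Proc. Japan Acad. Ser. A 55 (1979).

\bibitem[AL]{AL} E. Anders\'en, L. Lempert, On the group of holomorphic automorphisms
of $\C^n$, Invent. Math. 110 (1992).

\bibitem[BG]{BG} J. Becker, D. Gottlieb, The transfer map and fiber bundles,
Topology 14 (1975).

\bibitem[BD]{BD} P. Bressler, J. Donin, Polarized deformation quantization,
arXiv preprint (2000).

\bibitem[CJ]{CJ} M. Crabb, I. James, Fibrewise homotopy theory, Springer, 1998.

\bibitem[Do]{Do} J. Donin, Classification of polarized deformation quantizations,
arXiv preprint (2002).

\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev, Introduction to the $h$-principle,
Graduate Studies in Math. 48, AMS, 2002.

\bibitem[Fe]{Fe} B. Fedosov, Deformation quantization and index theory,
Akademie Verlag, 1996.

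\bibitem[Fo1]{Fo1} F. Forstneri\v c, Stability of polynomial convexity of totally real
sets, Proc. Amer. Math. Soc. 96 (1986).

\bibitem[Fo2]{Fo2} F. Forstneri\v c, Actions of $(\R,+)$ and $(\C,+)$ on complex
manifolds, Math. Z. 223 (1996).

\bibitem[Fo3]{Fo3} F. Forstneri\v c, Noncritical holomorphic functions on Stein
manifolds, Acta Math. 191 (2003).

\bibitem[FR]{FR} F. Forstneri\v c, J.-P. Rosay, Approximation of biholomorphic mappings
by automorphisms of $\C^n$, Invent. Math. 112 (1993); Erratum, 118 (1994).

\bibitem[Go]{Go} M. Gotay, A class of non-polarizable symplectic manifolds,
Monatsh. Math. 103 (1987).

\bibitem[Gr]{Gr} M. Gromov, Partial differential relations, Springer, 1986.

\bibitem[Ha]{Ha} A. Haefliger, Homotopy and integrability, in: Manifolds, Amsterdam
1970, Lecture Notes in Math. 197, Springer, 1971.

\bibitem[HW]{HW} F. R. Harvey, R. O. Wells, Holomorphic approximation and hyperfunction
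theory on a $C^1$ totally real submanifold of a complex manifold, Math. Ann. 197 (1972).

\bibitem[Ka]{Ka} A. Karabegov, Deformation quantizations with separation of variables
on a K\"ahler manifold, Comm. Math. Phys. 180 (1996).

\bibitem[KW]{KW} J. Klein, E. B. Williams, Homotopical intersection theory I,
Geom. Topol. 11 (2007).

\bibitem[La]{La} P. Landweber, Complex structures on open manifolds, Topology 13 (1974).

\bibitem[Me]{Me} L. Meersseman, A new geometric construction of compact complex
manifolds in any dimension, Math. Ann. 317 (2000).

\bibitem[Mi]{Mi} J. Milnor, On the homology of Lie groups made discrete,
Comment. Math. Helv. 58 (1983).

\bibitem[RY]{RY} N. Reshetikhin, M. Yakimov, Deformation quantization of Lagrangian
fiber bundles, in: Conf\'erence Mosh\'e Flato 1999, Vol. II, Kluwer, 2000.

\bibitem[Th]{Th} W. Thurston, Some simple examples of symplectic manifolds,
Proc. Amer. Math. Soc. 55 (1976).

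\end{thebibliography}
\end{document}
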